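\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Exp}{Exp}
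\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Cyclic Resultants in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two Laurent polynomials in $k$ variables have the same nonzero cyclic resultants, up to roots of unity. Every such coincidence comes from a counting identity among finite coverings of the torus. This extends theorems of Fried and Hillar from one variable to any number. For $k\ge2$, a generic polynomial is determined by its cyclic resultants up to a monomial factor and a monomial change of variables. We give applications to periodic points of algebraic $\Z^k$-actions and to spanning trees of periodic graphs. The proof recovers a hypersurface from the wild ramification in the cohomology of its Kummer covers.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{polynomial} we mean a nonzero element of $\C[x_1^{\pm1},\dots,x_k^{\pm1}]$, regarded as a function on the torus $T=\Gm^k$. Let $T[m]$ be the kernel of the $m$-th power map $[m]:T\to T$. The $m$-th \emph{cyclic resultant} of $f$ is
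\[ r_m(f)=\prod_{\zeta\in T[m]}f(\zeta). \]
For $k=1$ this is $\pm\mathrm{Res}(f,x^m-1)$, and Hillar \cite{hillar} found all pairs of polynomials that share a sequence of nonzero cyclic resultants. We consider the same question for arbitrary $k$.

There is one evident source of such pairs. A \emph{covering} is a map $\phi:T\to T$ of the form $\phi(x)=\eta x^A$, where $\eta$ is a torsion point, $A$ is a nonsingular integer matrix, and $(x^A)_i=\prod_jx_j^{A_{ij}}$. The \emph{norm} of $h$ under $\phi$ is the polynomial $\Nm_\phi h(x)=\prod_{\phi(y)=x}h(y)$. Call an integer combination $\sum e_i\phi_i$ of coverings \emph{balanced} if
\begin{equation}\label{balanced}
\sum_i e_i\,\one[\phi_i(y)^m=1]=0\qquad\text{for all $y\in T$ and $m\ge1$.}
\end{equation}
In that case we call $\prod_i(\Nm_{\phi_i}h)^{e_i}$ an \emph{elementary quotient} built from $h$. If $h$ has no torsion zeros, then all cyclic resultants of this quotient equal $1$, because each value $h(y)$ occurs with total exponent zero. Our main result is that there are no other coincidences.

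\begin{theorem}\label{main}
Let $f$ and $g$ be polynomials in $k$ variables with nonzero cyclic resultants. Then $r_m(f)/r_m(g)$ is a root of unity for every $m$ if and only if some positive power of $f/g$ is a product of elementary quotients built from polynomials with nonzero cyclic resultants.
\end{theorem}

\begin{remark}
Condition \eqref{balanced} does not involve $h$, and it is a finite check. With $\xi=y^m$ it reads $\sum e_i\one[\eta_i^m\xi^{A_i}=1]=0$, and only finitely many points $\xi$ and residues of $m$ matter.
\end{remark}

The simplest elementary quotients are $h(x^M)/h(x)$ with $M\in\GL_k(\Z)$. In one variable they amount to reversing a factor, which is the operation in Hillar's theorem. In more variables there are others, analogous to the Gassmann relations that produce number fields with equal zeta functions.

\begin{example}
For any $h(x,y)$, the two polynomials in each row below have the same cyclic resultants:
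\begin{align*}
&h(x^2,y)\,h(x,-y), && h(x^2,-y)\,h(x,y);\\
&h(x^2,y)\,h(x,y^2)\,h(xy,x/y), && h(x^2,y^2)\,h(x,y)^2.
\end{align*}
One checks odd and even $m$ separately. For even $m$, the second row reflects the fact that $(\Z/2)^2$ is the union of its three subgroups of order two. \qed
\end{example}

We prove a stronger statement, which permits zeros and ignores finitely many primes. Call $f$ \emph{admissible} if it has no factor $x^a-\zeta$ with $a\neq0$ and $\zeta$ a root of unity. Let $r_m^*(f)$ be the product of the nonzero values of $f$ on $T[m]$.

\begin{theorem}\label{strong}
Let $f$ and $g$ be admissible, and suppose that the numbers $r_m^*(f)/r_m^*(g)$ lie in a finitely generated subgroup of $\C^*$. Then some positive power of $f/g$ is a constant times a product of elementary quotients built from admissible polynomials. If $fg$ has no torsion zeros, these polynomials may be chosen to have none.
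\end{theorem}

One motivation comes from dynamics. An integer polynomial $f$ defines a $\Z^k$-action on the compact group $X_f$ dual to $\Z[x_1^{\pm1},\dots,x_k^{\pm1}]/(f)$. The set $\mathrm{Per}_m(X_f)$ of points fixed by $m\Z^k$ has $|r_m(f)|$ elements if $r_m(f)\ne0$, and is infinite otherwise; see \cite{lsw}. The same products are used to approximate amoebas \cite{purbhoo}, and the $r_m^*$ are Silverman's divisor divisibility sequences \cite{silverman}.

The closest earlier results concern one variable. Fried \cite{fried} treated real reciprocal polynomials and Hillar \cite{hillar} the general case. See \cite{hl,kedlaya,ck} for versions with finitely many resultants, and \cite{ueki} for applications to knots. The proofs of Fried and Hillar use the rationality of $\exp(\sum r_mz^m/m)$. This is unavailable for $k\ge2$, where $\log|r_m|$ typically grows like $m^k$. In several variables, the growth, divisibility and $p$-adic behavior of $r_m$ have been studied \cite{cm,lsw,silverman,yoshizaki}, but we know of no earlier solution of the inverse problem. Curves over finite fields can be recovered from families of abelian $L$-functions \cite{bv,cdh}. There a matching of the characters is part of the data, whereas here it has to be constructed.

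For $k\ge2$, call $f$ \emph{strongly irreducible} if the differences of its exponents generate $\Z^k$ and $f(x_1^n,\dots,x_k^n)$ is irreducible for all $n\geq1$. An example is $3+x+y$.

\begin{theorem}\label{unique}
Let $k\ge2$, and let $f,g$ be as in Theorem \ref{strong}. If $f$ is strongly irreducible, then $g=cx^af(x^M)$ with $c\in\C^*$, $a\in\Z^k$ and $M\in\GL_k(\Z)$.
\end{theorem}

In one variable, a generic polynomial of degree $d$ is one of $2^{d-1}$ of that degree with the same cyclic resultants \cite{hillar}. In more variables the count is independent of $d$. Here ``generic'' means outside countably many proper subvarieties.

\begin{corollary}
Let $k\ge2$, and let $f\in\C[x_1,\dots,x_k]$ be generic of degree $d\ge1$. The polynomials with the same cyclic resultants as $f$ are the $x^af(x^M)$ with $M\in\GL_k(\Z)$. Exactly $(k+1)!$ of them lie in $\C[x_1,\dots,x_k]$ and have degree $d$.
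\end{corollary}

\begin{proof}
A generic $f$ has no torsion zeros, and is strongly irreducible by Bertini's theorem. Apply Theorem \ref{unique}; comparing $r_1$ gives $c=1$. Conversely, $r_m(x^a)=1$ when $k\geq2$. Finally, the simplex of exponents has $(k+1)!$ affine lattice symmetries.
\end{proof}

\begin{corollary}
Let $f,g$ be integer polynomials with $f$ strongly irreducible. If $|\mathrm{Per}_m(X_f)|=|\mathrm{Per}_m(X_g)|<\infty$ for all $m$, then the two actions are isomorphic after an automorphism of $\Z^k$.
\end{corollary}

\begin{proof}
In Theorem \ref{unique}, $c$ is rational, and $|r_1(f)|=|r_1(g)|$ forces $c=\pm1$.
\end{proof}

Consider next a connected graph with a free $\Z^k$-action and finite quotient. Its Laplacian is a matrix of Laurent polynomials, whose determinant is the \emph{Laplacian polynomial}. Let $\tau_m$ count the spanning trees of the quotient by $m\Z^k$.

\begin{corollary}
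Suppose that two such graphs, with Laplacian polynomials $f$ and $g$, have the same $\tau_m$ for all $m$. If $f$ is strongly irreducible, then $g=f(x^M)$ for some $M\in\GL_k(\Z)$.
\end{corollary}

\begin{proof}
Both polynomials are positive on the unit torus except at $1$, so they are admissible. The matrix-tree theorem gives $\tau_m=\tau_1m^{-k}r_m^*(f)$, and Theorem \ref{unique} applies. Positivity gives $a=0$ and $c>0$, and comparing $r_2^*$ gives $c=1$.
\end{proof}

The paper is organized as follows. Section \ref{geometry} contains the geometry we need. In Section \ref{counts}, valuations of cyclic resultants are converted into point counts. This yields an identity between sums of Galois representations indexed by characters, but it does not say which summands correspond. Section \ref{critical} shows that wild inertia detects the critical values of a monomial on a hypersurface. Section \ref{coincide} shows that the correspondence between summands is essentially linear. Together these give a linear relation between Legendre transforms of hypersurfaces, and in Section \ref{proofs} this relation is shown to come from a covering.

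\section{Hypersurfaces and Coverings}\label{geometry}

The \emph{rank} of an irreducible polynomial, or of its zero set $Z\subset T$, is the rank of the group generated by the differences of its exponents. It equals $k$ exactly when only finitely many translations preserve $Z$. Up to a unit and an automorphism of $T$, a polynomial of rank $r$ involves only $x_1,\dots,x_r$. Up to units, those of rank one are the binomials $x^a-c$ with $a$ primitive.

Let $\Exp:\C^k\to T$ be given by $z\mapsto(e^{2\pi iz_j})_j$. Two irreducible hypersurfaces $Z,Z'$ are \emph{commensurable} if a rational affine bijection of $\C^k$ takes an irreducible component of $\Exp^{-1}(Z)$ to one of $\Exp^{-1}(Z')$. Our first lemma is in the spirit of Ritt's factorization theory \cite{ritt}.

\begin{lemma}\label{model}
Let $k\ge2$, let $D\subset T$ be a hypersurface with a component $Z_1$ of rank $k$, and let $D_1$ be the union of the components commensurable with $Z_1$. There are an irreducible hypersurface $Z_0$ of rank $k$ and a finite group $\Delta$ of bijective coverings preserving $Z_0$ with the following properties.
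\begin{enumerate}
\item $[n]^{-1}Z_0$ is irreducible for all $n$.
\item The set $\cA$ of coverings $\phi$ with $\phi(Z_0)\subset D$ is finite. Evaluation maps $Z_0\times\cA$ onto $D_1$. Over a dense open subset of $D_1$, this map is a torsor for the action $(x,\phi)\mapsto(\alpha x,\phi\alpha^{-1})$ of $\Delta$.
\item Let $H\subset T\times T$ be a torsion translate of a subtorus, finite and surjective over both factors. If $H\cap(Z_0\times D)$ dominates $Z_0$, then $H$ is the graph of a member of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde Z$ be a component of $\Exp^{-1}(Z_1)$, and let $L$ be the group of translations preserving it. As $Z_1$ has rank $k$, the group $\Exp(L)$ is finite. Also $L$ contains the image in $\Z^k$ of the fundamental group of the smooth locus of $Z_1$. This image has finite index, because every $x^a$ with $a\ne0$ is nonconstant on $Z_1$ and so has a zero on a smooth compactification. Hence $L$ is a lattice in $\Q^k$.

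The group $G$ of rational affine bijections preserving $\tilde Z$ normalizes $L$. The quotient $\tilde Z/L$ is an algebraic hypersurface of rank $k$ in the torus $\C^k/L$. An element of $G/L$ is determined by its linear part, which permutes the differences of the exponents of an equation of $\tilde Z/L$. Thus $G/L$ is finite.

For each component $Z$ of $D_1$, fix a rational affine bijection $a_Z$ such that $\Exp(a_Z\tilde Z)=Z$. Let $L_Z$ be the preimage of $\Z^k$ under its linear part. The set of all such bijections $a$ is $a_ZL_ZG$, so the number of distinct maps $\Exp\circ a$ is
\begin{equation}\label{number}
|G/L|\cdot[L:L\cap L_Z].
\end{equation}
Choose $L_0=n_0L$ contained in every $L_Z$. Identify $\C^k/L_0$ with $T$, and put $Z_0=\tilde Z/L_0$ and $\Delta=G/L_0$. The preimage of $Z_0$ in $\C^k$ is $\tilde Z$, which gives (1).

The maps $\Exp\circ a$ descend to coverings, and these are the members of $\cA$. Each restricts to a map $Z_0\to Z$ of degree $[L\cap L_Z:L_0]$. So $Z_0\times\cA$ has degree $|\Delta|$ over every $Z$. The action of $\Delta$ is free, since $\phi\alpha^{-1}=\phi$ forces $\alpha$ to be a translation. This gives (2).

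For (3), the preimage of $H$ in $\C^k\times\C^k$ is a countable union of graphs of rational affine bijections. One of these bijections sends an open part of $\tilde Z$, and therefore all of $\tilde Z$, into $\Exp^{-1}(D)$. It is thus one of the maps $a$ above.
\end{proof}

For $v\in\A^k$, put $\omega_v=\sum v_i\,dx_i/x_i$. The \emph{conormal variety} $\cC_Z\subset T\times\A^k$ of an irreducible subvariety $Z$ is the closure of the set of $(x,v)$ such that $x$ is a smooth point of $Z$ at which $\omega_v|_Z$ vanishes. It has dimension $k$. The next fact is well known; see \cite{fk} for the role of this Gauss map in cohomology.

\begin{lemma}\label{gauss}
If $Z$ is a hypersurface of rank $k$, then $\cC_Z\to\A^k$ is dominant.
\end{lemma}

\begin{proof}
The form $\sum v_i\,dx_i/x_i$ vanishes on $\cC_Z$, and hence so does $\sum dv_i\wedge dx_i/x_i$. Suppose that the image $\Sigma$ has dimension less than $k$. The fiber over a general $v\in\Sigma$ then has constant tangent space $(T_v\Sigma)^\perp$ in logarithmic coordinates, so its components are cosets of subtori of positive dimension. Thus a general point of $Z$ lies on such a coset inside $Z$. There are only countably many subtori, so one of them preserves $Z$, a contradiction.
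\end{proof}

We use Ax's theorem \cite{ax} in the following form. Let $y_1,\dots,y_r$ be invertible power series over a field of characteristic zero, multiplicatively independent modulo constants, whose Jacobian has rank $s$. Then the $y_i$ and their logarithms generate a field of transcendence degree at least $r+s$.

\begin{lemma}\label{axlemma}
Suppose that the objects in Lemma \ref{model} are defined over a field embedded in $\Q_\ell$. Let $x$ and $x'$ be maps from a ball in $\Q_\ell^k$ to $Z_0$ and $D$, given by convergent power series whose values are units in a finite extension of $\Q_\ell$. Assume that the Jacobian of $x$ has rank $k-1$. Then the coordinates of $\log x$ are linearly independent modulo constants. If $\log x'=A\log x$ with $A\in\GL_k(\Q_\ell)$, then $x'=\phi(x)$ for some $\phi\in\cA$ with matrix $A$.
\end{lemma}

\begin{proof}
The image of $x$ is Zariski dense in $Z_0$. A linear relation would make some $\omega_v\neq0$ vanish on $Z_0$, contrary to Lemma \ref{gauss}.

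Let $W$ be the Zariski closure of the image of $(x,x')$, let $H$ be the smallest coset of a subtorus containing $W$, and put $r=\dim H$. By the first assertion, $H$ surjects onto both factors. The logarithms contribute at most $k$ to the transcendence degree in Ax's theorem, so $\dim W\ge r-1$. Hence $W$ is a component of the proper closed subset $H\cap(T\times D)$ of $H$. It is therefore preserved by the $(r-k)$-dimensional torus of translations of $H$ that fix the second coordinate. That torus preserves $Z_0$, so $r=k$.

Consequently $(x')^n/x^{A'}$ is constant for some $n\geq1$ and integer matrix $A'$. Linear independence gives $A'=nA$. The constant then has logarithm zero, so it is torsion. Now apply Lemma \ref{model}(3).
\end{proof}

\section{Cyclic Resultants and Point Counts}\label{counts}

A \emph{base ring} is a finitely generated subring $R\subset\C$ that is smooth over $\Z$. We write $K$ for its fraction field, and to \emph{localize} $R$ is to invert a nonzero element. Every finite subset of $\C$ lies in a base ring.

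Each homomorphism $R\to\F_p$ lifts to an embedding $R\to\Z_p$. Indeed, the lifts form a $p$-adic ball on which each of the countably many nonzero elements of $R$ is a nonzero power series. By Chebotarev's theorem \cite[Ch.~9]{serre}, the Frobenius classes of the homomorphisms $R\to\F_p$ are dense in $\pi_1(\operatorname{Spec}R)$.

A quotient $F=f/g$ of admissible polynomials is \emph{null} if there is a base ring $R$ containing their coefficients such that, for each embedding $R\to\Z_p$,
\[ v_p(r_n^*(f))-v_p(r_n^*(g))=O(n^{k-2})\qquad(n\to\infty). \]
The implied constant may depend on the embedding, and the property persists when $R$ is enlarged. The quotient in Theorem \ref{strong} is null.

By Laurent's theorem \cite{laurent}, the torsion zeros of $h$ lie on finitely many torsion cosets on which $h$ vanishes. So an admissible $h$ has $O(n^{k-2})$ zeros in $T[n]$. By the Tate--Voloch theorem \cite{tv}, the nonzero values of $h$ at torsion points have bounded $p$-adic valuation. It follows that $v_p(r_n^*(\cdot))$ is additive up to $O(n^{k-2})$. Thus nullity depends only on $F$, and the null quotients form a group containing all units. It also contains the elementary quotients built from admissible $h$, because $v_p(r^*_n(\Nm_\phi h))$ is within $O(n^{k-2})$ of the sum of the finite values of $v_p(h(y))$ over $y\in\phi^{-1}T[n]$.

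Valuations along $p$-power towers were studied by Cuoco and Monsky \cite{cm,monsky}. We need a formula for the leading term that is uniform in $p$.

\begin{lemma}\label{limit}
Let $h$ be irreducible of rank $r\ge2$, with coefficients in $R$ and zero scheme $Z$. After localizing $R$, there are finitely many morphisms $Y_\iota\to Z$ of finite type, and quotients $\beta_\iota$ of monic integer polynomials, such that
\[ \lim_{j\to\infty}\frac{v_p(r^*_{mp^j}(h))}{p^{(k-1)j}}=\frac p{p-1}\sum_{x\in T(\F_p)[m]}w(x),\qquad w(x)=\sum_\iota\beta_\iota(p)\,|Y_{\iota,x}(\F_p)|, \]
for every embedding $R\to\Z_p$ and every $m\mid p-1$. Here $w(x)\geq1$ for $x\in Z(\F_p)$. Over each smooth geometric point $x$ of $Z/R$, we have $\deg\beta_\iota+\dim Y_{\iota,x}<0$ for all but one $\iota$. For that $\iota$, the sum is $0$ and $Y_{\iota,x}$ is irreducible.
\end{lemma}

\begin{proof}
Write $h=\sum_{u\in E}c_ux^u$, and let $E'$ be the set of nonzero differences of elements of $E$. Invert the $c_u$, the integer $|E|!$, and all nonzero minors of the matrix with columns $E'$. We may also assume that all fibers of $Z/R$ are geometrically integral. For $x\in T(\F_p)$ and $a\in\Z_p^k$, define
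\[ \lambda(x,a)=\ord_t\sum_{u\in E}c_ux^u(1+t)^{a\cdot u},\qquad w(x)=\int_{\Z_p^k}\lambda(x,a)\,da, \]
the order being taken in $\F_p[[t]]$. Clearly $w\ge1$ on $Z$ and $w=0$ elsewhere.

We first compute $w$. Discard the null set of $a$ orthogonal to some member of $E'$. Let $s_1<\dots<s_l$ be the values of $v_p(a\cdot u)$ for $u\in E'$. Let $L_i$ be the saturated lattice spanned by those $u\in E'$ with $v_p(a\cdot u)\ge s_i$, put $L_{l+1}=0$, and let $r_i$ be the rank of $L_i$. Since $p$ divides no nonzero minor, $a\cdot L_i\subset p^{s_i}\Z_p$. Thus the $L_i$ decrease strictly, and $p^{-s_i}a$ induces a linear form $\alpha_i:L_i/L_{i+1}\to\F_p$ that is nonzero on $E'\cap(L_i\setminus L_{i+1})$. Only finitely many flags occur. For each flag, each increasing sequence $(s_i)$, and each such choice of forms, a basis adapted to the flag shows that the corresponding $a$ have measure
\begin{equation}\label{volume}
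\prod_i p^{-(s_i+1)(r_i-r_{i+1})}.
\end{equation}

Fix sets $E=E_{l+1}\supset\dots\supset E_1$ of representatives for $E$ modulo the $L_i$. Start with $y_u=c_ux^u$. Given $(y_u)_{u\in E_{i+1}}\neq0$, put
\[ y_u^{(b)}=\sum_{u'\in E_{i+1}\cap(u+L_i)}y_{u'}\binom{\alpha_i(u'-u)}b\qquad(u\in E_i). \]
Let $b_i$ be the least $b$ for which this vector is nonzero. In each sum the values $\alpha_i(u'-u)$ are distinct, so $b_i<|E|<p$ by Vandermonde's determinant. As $(1+t)^{p^s}=1+t^{p^s}$,
\[ \sum_{u\in E_{i+1}}y_u(1+t)^{a\cdot u}=t^{b_ip^{s_i}}\Big(\sum_{u\in E_i}y_u^{(b_i)}(1+t)^{a\cdot u}+O(t^{p^{s_i}})\Big). \]
Continue with the vector $y^{(b_i)}$. Since $|E_1|=1$ and $\sum_{i'<i}b_{i'}p^{s_{i'}}<p^{s_i}$, induction gives $\lambda(x,a)=\sum b_ip^{s_i}$. For a fixed flag, each $b_i$ is a constructible function of $(x,\alpha)\in T\times\A^r$ over $R$, independent of $(s_i)$.

If $r_l=1$, then $b_l=0$; otherwise $h$ would vanish on a coset of codimension one. So we need only consider $i$ with $r_i\ge2$. For these, the sum over $(s_1,\dots,s_l)$ of $p^{s_i}$ times \eqref{volume} is
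\[ \beta(p)=\frac{p^{-r}}{1-p^{-r'_1}}\prod_{n=2}^l\frac1{p^{r'_n}-1}, \]
where $r'_n=r_n-1$ for $n\le i$ and $r'_n=r_n$ for $n>i$. This gives the stated expression for $w$, the $Y_\iota$ being locally closed pieces of the sets $\{(x,\alpha):x\in Z,\ b_i\ge b\}$ for $b\ge1$. If $l>1$, then $\deg\beta<-r$. If $l=1$, then $\deg\beta=-r$, and $\{b_1\ge1\}$ is the product of $Z$ with a dense open subset of $\A^r$; we keep it as one piece. Over a smooth point, the condition $b_1\ge2$ imposes a nontrivial linear equation on $\alpha_1$. This proves the assertions about fibers.

Finally, let $\zeta\in T[m]$ lift $x$, let $\epsilon$ be a primitive $p^j$-th root of unity, and put $d_j=p^{j-1}(p-1)$. Since $\Z_p[\epsilon]/p=\F_p[t]/t^{d_j}$, we have $d_jv_p(h(\zeta\epsilon^a))=\lambda(x,a)$ whenever $\lambda(x,a)<d_j$. The remaining $a$ have measure $o(p^{-j})$, because $\lambda$ is integrable, and their finite valuations are bounded by Tate--Voloch. Also $\lambda(x,pa)=p\lambda(x,a)$, so the integral of $\lambda$ over primitive $a$ is $(1-p^{1-k})w(x)$. Hence the points $\zeta\epsilon^a$ with $a$ primitive modulo $p^j$ contribute
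\[ \frac{p^{kj}}{d_j}\big((1-p^{1-k})w(x)+o(1)\big) \]
to the valuation. Summing over the levels $j$ gives the limit.
\end{proof}

Binomial factors make a larger contribution, so they can be treated separately.

\begin{lemma}\label{binomial}
Let $F$ be null, with rank one factors $(x^{a_i}-c_i)^{e_i}$. For every $c$, the $e_i$ with $c_i\in\{c,c^{-1}\}$ sum to zero. Hence the product of these factors is a unit times a product of elementary quotients $h(x^M)/h(x)$.
\end{lemma}

\begin{proof}
Assume that all factors are defined over $R$ and that $c_i\in R^*$. We have $r_n(x^a-c)=\pm(1-c^n)^{n^{k-1}}$. Moreover $v_p(1-c^{mp^j})$ is $j+O(1)$ if $c^m\equiv1\pmod p$, and is $0$ otherwise. Comparing terms of size $jp^{(k-1)j}$ and using Lemma \ref{limit}, we get
\[ \sum_ie_i\one[c_i^m=1\text{ in }\F_p]=0\qquad(R\to\F_p,\ m\mid p-1). \]
Combine terms so that $c_i\ne c_{i'}^{\pm1}$ for $i\neq i'$, discard those with $e_i=0$, and suppose that some remain.

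Take $m=(p-1)/n$. By Chebotarev's theorem, $\sum_ie_i\sum_{u\bmod n}\kappa_i^u=0$ on $\Gal(\bar K/K(\mu_n))$, where $\kappa_i$ is the Kummer character of $c_i^{1/n}$. Characters are linearly independent. So for each $i$ there are $i'\ne i$ and $u\in\Z$ such that $c_ic_{i'}^{-u}$ is an $n$-th power in $K(\mu_n)$.

Let $J$ be the group of elements of $K(\mu_\infty)^*$ having a power in $R^*$. The group $\Gal(K(\mu_\infty)/K)$ is open in $\hat\Z^*$, so by Sah's lemma its $H^1$ with values in $\mu_\infty$ is killed by an integer $n_1\geq1$. Applied to the cocycles $\sigma y/y$, this gives $J^{n_1}\subset\mu_\infty R^*$, since $R$ is normal. As $R^*$ is finitely generated, $J=\mu_\infty\times J_0$ with $J_0$ free of finite rank.

For sufficiently divisible $n$, we have $J\cap K(\mu_n)=\mu_n\times J_0$, and hence $c_ic_{i'}^{-u}\in J_0^n$. Let $n$ run through the factorials and pass to a limit of $u$ in $\hat\Z$, with $i'$ fixed. The $J_0$-components of $c_i$ and $c_{i'}$ are nontrivial, so the limit lies in $\Q\cap\hat\Z=\Z$. Thus $c_i=c_{i'}^u$ with $u\in\Z$. Choosing $i$ with $J_0$-component of least length forces $u=\pm1$, a contradiction.

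The last assertion holds because $\GL_k(\Z)$ is transitive on primitive vectors and $x^{-a}-c$ is a unit times $x^a-c^{-1}$.
\end{proof}

\begin{corollary}\label{effective}
A null polynomial is a unit.
\end{corollary}

\begin{proof}
It has no rank one factor by Lemma \ref{binomial}. If it has a zero, enlarge $R$ so that this zero lies in $T(R)$. Lemma \ref{limit} with $m=p-1$ then contradicts nullity.
\end{proof}

For a scheme $Y$ over $T$, let $Y(n)$ be its pullback by $[n]$. We write $[H_c^*]$ for the alternating sum of the compactly supported cohomology groups of a geometric fiber, taken in the Grothendieck group of Galois representations.

\begin{corollary}\label{motivic}
Let $F$ be null with no rank one factor. Let $\sum e_ZZ$ be its divisor and $D$ the support. Over a suitable $R$ there are finitely many $Y_\iota\to D$, signs $\epsilon_\iota$, and an integer $d$ such that:
\begin{enumerate}
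\item $\sum\epsilon_\iota[H^*_c(Y_\iota(n)_{\bar K},\Q_\ell)]=0$ for all $n$ and all primes $\ell$;
\item over a smooth geometric point of $D/R$ lying on $Z$, the fibers have dimension at most $d$, those of dimension $d$ are irreducible, and their signs sum to $e_Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{limit} to every $Z$, and multiply $\sum e_Zw_Z$ by a monic common denominator of the $\beta_\iota$, of degree $d$. Realize powers of $p$ by affine spaces and integer coefficients by repetition. This gives schemes satisfying (2), and nullity gives
\[ \sum_{x\in T(\F_p)[m]}\sum_\iota\epsilon_\iota|Y_{\iota,x}(\F_p)|=0\qquad(m\mid p-1). \]
The map $[n]$ takes $T(\F_p)$ onto a subgroup $T(\F_p)[m]$, with fibers of equal size. Hence $\sum\epsilon_\iota|Y_\iota(n)(\F_p)|=0$ for all $R\to\F_p$. The trace formula and Chebotarev's theorem give (1).
\end{proof}

\section{Kummer Sheaves and Critical Values}\label{critical}

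Fix an odd prime $\ell$, and let $O$ be the ring of integers of $\Q_\ell^{\rm ur}$. Let $\cW$ be the subgroup of the Weil group of $\Q_\ell$ fixing $\mu_{\ell^\infty}$, and let $P$ be its intersection with wild inertia. We use both $\Qb_\ell$ and $\Qb_2$ as coefficients, and identify them as abstract fields.

Let $\cL_j$ be the Kummer sheaf on $\Gm$ over $\Q_\ell(\mu_{\ell^j})$ attached to the cover $t\mapsto t^{\ell^j}$ and the inclusion $\mu_{\ell^j}\subset\Qb_\ell^*$. Write $\kappa_j(c)$ for the character on its stalk at $c$. For $c,c'\in O^*$,
\begin{equation}\label{kummer}
\kappa_j(c)|_P=\kappa_j(c')|_P\iff \ell^{-1}\log c\equiv\ell^{-1}\log c'\pmod{\ell^j}.
\end{equation}
Indeed, the left side says that $c/c'$ is an $\ell^j$-th power in $\Q_\ell^{\rm ur}(\mu_{\ell^\infty})$. It is then one in $\Q_\ell^{\rm ur}$, since $H^1(\Z_\ell^*,\mu_{\ell^j})=0$.

The next lemma is a form of stationary phase. For $g=x^a(1-x)^b$, the appearance of the critical value is familiar from the work of Coleman and McCallum on Jacobi sums \cite{coleman}. We write $R\Psi$ for nearby cycles at $\ell$, and use the following facts from \cite[XIII]{sga7} and \cite[Th.~finitude and its appendix]{sga45}. A lisse sheaf on the complement of a relative normal crossings divisor in a smooth $O$-scheme is tame, and its extension by zero is universally locally acyclic over $O$. Also, if $\mathcal Q$ is universally locally acyclic for a map $t$, then $R\Psi(\mathcal Q\otimes t^*\cL)=\mathcal Q\otimes t^*R\Psi\cL$.

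\begin{lemma}\label{phase}
Let $Y$ be the complement of a relative simple normal crossings divisor in a smooth proper $\Z_\ell$-scheme $\bar Y$. Let $g:Y\to\Gm$ have order prime to $\ell$ along every component of the divisor. Suppose that $g$ is smooth outside the preimage of a finite set $C\subset\Gm(O)$ of disjoint sections. Let $\Sigma_c$ be the critical locus above $\bar c$ in the geometric special fiber. Then, with $\Qb_2$-coefficients, $R\Psi g^*\cL_j$ is supported on $\bigcup\Sigma_c$, and
\[ R\Gamma_c(Y_{\Qb_\ell},g^*\cL_j)=\bigoplus_{c\in C}R\Gamma(\Sigma_c,R\Psi g^*\cL_j). \]
The group $P$ acts on the cohomology of the $c$-th summand by $\kappa_j(c)$.
\end{lemma}

\begin{proof}
We begin with the following observation.

$(*)$ If $\mathcal G$ is lisse on $\Gm\setminus C$ over $O$ and is extended by zero to $\mathbb P^1$, then $R\Psi(\mathcal G\otimes\cL_j)$ vanishes off the reduction of $C$.

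To see this, let $\psi(t)=t^{\ell^j}$. Both $\mathcal G$ and $\psi^*\mathcal G$ are locally acyclic over $O$ at the points in question, and $\psi$ is radicial on the special fiber. So $R\Psi\mathcal G\to R\Psi\psi_*\psi^*\mathcal G$ is an isomorphism there. On the generic fiber, $\mathcal G\otimes\cL_j$ is a summand of a complement to $\mathcal G$ in $\psi_*\psi^*\mathcal G$. This proves $(*)$.

Let $\mathcal Q$ be the constant sheaf on the graph of $g$, extended by zero to $\bar Y\times\Gm$. We claim that $\mathcal Q$ is universally locally acyclic for the projection $t$ to $\Gm$, except at critical points of $g$. Only the boundary needs attention. There $g=uz_1^{a_1}\cdots z_r^{a_r}$, where $u$ is a unit and the $z_i$ define the boundary components. Since $\ell\nmid a_1$, we may replace $z_1$ \'etale locally by $z_1(u/t)^{1/a_1}$. The graph becomes the product of $\Gm$, an affine space, and the subgroup $\{z^a=1\}$ of $\Gm^r\subset\A^r$. Over $O$ this subgroup is a disjoint union of translates of a torus, each of which has a smooth toric partial compactification proper over $\A^r$. The claim follows by proper pushforward and base change. As $Y$ is smooth, $\mathcal Q$ is also locally acyclic over $O$ everywhere.

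Hence $\mathcal N=Rg_!\Qb_2=Rt_*\mathcal Q$ is lisse off $C$ and locally acyclic over $O$. By $(*)$, the cohomology in the lemma is $\bigoplus_cR\Psi(\mathcal N\otimes\cL_j)_{\bar c}$. By $(*)$ with $C$ empty, $R\Psi\cL_j=0$, so $R\Psi(\mathcal Q\otimes t^*\cL_j)$ is supported at critical points. Proper base change now gives the decomposition.

It remains to find the action of $P$. Since $\cL_j(t)=\kappa_j(c)\otimes\cL_j(t/c)$, we may assume that $c=1$. The extension by zero of $\mathcal N|_{\Gm\setminus C}$ is locally acyclic over $O$, so the restriction of $\mathcal N$ to the section $1$ is lisse. Work over the strict henselization at $\bar1$. By Abhyankar's lemma and quasi-unipotence, the cohomology sheaves of $\mathcal N$ are successive extensions of constant sheaves on the section and of Kummer sheaves $\mathcal K(t-1)$, of order dividing some $n$ prime to $\ell$, extended by zero.

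On the contribution of the first kind, $P$ acts trivially. By $(*)$, the contribution of the second kind is $R\Gamma_c(\Gm\setminus1,\mathcal K(t-1)\otimes\cL_j)$. This is a summand of the cohomology of the curve
\[ w^n=y^{\ell^j}-1,\qquad wy\ne0. \]
A curve $w^n=f(y)$ with $\ell\nmid n$ has semistable reduction over a tame extension of the splitting field of $f$ \cite[\S4]{bw}; we may enlarge $n$ to make the genus at least two. The punctures are also defined over a tame extension. So $P$ acts unipotently, and since it acts through a finite quotient, it acts trivially.
\end{proof}

\begin{corollary}\label{morse}
Let $q$ be a unimodular quadratic form in $k-1\geq1$ variables over $\Z_\ell$, and let $j\geq1$. The stalk at the origin of $R\Psi(1+q)^*\cL_j$ is a character $\gamma_{q,j}$ of $\cW$, trivial on $P$ and placed in degree $k-1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{phase} to $Y=\{1+q\ne0\}\subset\A^{k-1}\subset\mathbb P^{k-1}$. The orders along the boundary are $1$ and $-2$, and the origin is the only critical point. The monodromy at the boundary is nontrivial and $Y$ is affine, so the cohomology lies in degree $k-1$. The Euler characteristic of $Y$ is $(-1)^{k-1}$.
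\end{proof}

We must transfer these computations to $\ell$-adic coefficients. Irreducible constituents of the $\ell$-adic cohomology of a variety over an $\ell$-adic field are potentially semistable. Fontaine \cite{fontaine} attaches to such representations Weil--Deligne representations of the same dimension, compatibly with exact sequences and tensor products. We write $\WD$ for the resulting map to the Grothendieck group of representations of $\cW$.

Ochiai \cite{ochiai} proved the following for a smooth proper variety over an $\ell$-adic field. If an element of the Weil group induces a nonnegative power of geometric Frobenius, then its alternating trace on Fontaine's representations equals its alternating trace on $\ell'$-adic cohomology, for every $\ell'\neq\ell$.

\begin{lemma}\label{transfer}
Let $g$ be a unit on a variety $Y$ over $\Q_\ell$. Applying $\WD$ to the $\ell$-adic class $[H_c^*(Y,g^*\cL_j)]$ gives the corresponding $2$-adic class.
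\end{lemma}

\begin{proof}
By resolution of singularities and additivity, Ochiai's identity holds for $[H_c^*]$ of any variety. Let $Y'$ be the cover $y^{\ell^j}=g$. Take $a\in\mu_{\ell^j}$ and a Weil element $\sigma$ of $\Q_\ell(\mu_{\ell^j})$ of positive degree. After an unramified extension, $\sigma$ has degree one, and we may twist $Y'$ by the unramified character sending $\sigma$ to $a$. Ochiai's identity for the twist equates the two traces of $(\sigma,a)$ on $Y'$. Fourier inversion in $a$ equates the traces of $\sigma$ on each isotypic part. Traces of elements of positive degree determine a virtual representation.
\end{proof}

\section{Coincidences among Galois Representations}\label{coincide}

Let $K\subset\Q_\ell$ be finitely generated, and put $G_j=\Gal(\bar K/K(\mu_{\ell^j}))$ for $1\le j\le\infty$. Let $Y_\iota\to T$ be finitely many varieties over $K$, with signs $\epsilon_\iota$. Put $X=(\Q_\ell/\Z_\ell)^k$. For $\chi=v/\ell^j\in X$, consider the $\ell$-adic representation
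\[ \bH(\chi)=\bigoplus_{\iota,n}H^n_c\big(Y_{\iota,\bar K},(x^v)^*\cL_j\big) \]
of $G_j$. Split it as $\bH^+(\chi)\oplus\bH^-(\chi)$ according to the sign $(-1)^n\epsilon_\iota$, and let $V(\chi)=[\bH^+(\chi)]-[\bH^-(\chi)]$. In this section we assume that
\begin{equation}\label{hyp}
\dim\bH(\chi)\le B<\ell\ \text{ for all }\chi,\qquad \sum_{\ell^j\chi=0}V(\chi)=0\ \text{ on $G_j$ for all }j.
\end{equation}

A \emph{flat} in $(\Q_\ell/\Z_\ell)^n$ is the image of an affine subspace of $\Q_\ell^n$, and a \emph{line} is a flat of dimension one. Points of $(\Q_\ell/\Z_\ell)^n$ are characters of $\Z_\ell(1)^n$, so elements of the power series ring $\Z_\ell[[\Z_\ell(1)^n]]$ can be evaluated at them. Monsky \cite[\S\S1--2]{monsky} proved that the finite unions of flats are the closed sets of a noetherian topology, and that the zero set of every such power series is closed.

An irreducible representation of $G_\infty$ \emph{persists} along a line if it is a constituent of $\bH(\chi)$ for all but finitely many $\chi$ on the line.

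\begin{lemma}\label{linear}
There are a proper closed set $X_0\subset X$ and a finite set of nonzero vectors $u\in\Z_\ell^k$ such that every pair $\chi,\chi'\notin X_0$ satisfies one of the following.
\begin{enumerate}
\item The pair lies in one of finitely many fixed flats, each parallel to the graph of a matrix in $\GL_k(\Q_\ell)$.
\item For some $u,u'$ in the finite set, every common $G_\infty$-constituent of $\bH(\chi)$ and $\bH(\chi')$ persists along both $\chi+\Q_\ell u$ and $\chi'+\Q_\ell u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\Z_\ell[[\Z_\ell(1)^k]]$. The compactly supported cohomology of $Y_\iota$ with coefficients in the tautological rank one $\Lambda$-local system is a perfect complex, and its formation commutes with specialization; see \cite{gl} and \cite[\S4.1]{ek}. Its cohomology modules carry a $\Lambda$-linear action of $G_\infty$, and become free after inverting a nonzero element of $\Lambda$. So there is a dense open $X^\circ\subset X$ on which, for every $a\in\Z[G_\infty]$, the coefficients of the characteristic polynomial $P_a(\chi)$ of $a$ on $\bH(\chi)$ are given by elements of this localization of $\Lambda$.

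Let $m_\rho(\chi)$ be the multiplicity of an irreducible $\rho$ in $\bH(\chi)$. By Burnside's theorem, some $a$ has simple eigenvalues on any given finite sum of distinct irreducibles. Hence $m_\rho(\chi)\ge e$ exactly when the $e$-th power of the characteristic polynomial of $\rho(a)$ divides $P_a(\chi)$ for all $a$. By Weierstrass preparation, $m_\rho$ therefore takes its minimum on the part of a line lying in $X^\circ$ at all but finitely many points. Likewise
\[ c(\chi,\chi'):=\sum_\rho\min\big(m_\rho(\chi),m_\rho(\chi')\big)\dim\rho=\min_a\deg\gcd\big(P_a(\chi),P_a(\chi')\big). \]
The condition $c\ge e$ is the vanishing of minors of Sylvester matrices, so it is closed by Monsky's theorem.

Thus $X^\circ\times X^\circ$ is covered by finitely many pieces, each open in a flat, on which $c$ is constant. Let $X_0$ be the union of $X\setminus X^\circ$ and those projections of the flats that are proper subsets of $X$. Every remaining flat surjects onto both factors. If it has dimension $k$, we are in case (1).

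Otherwise it has nonzero directions $(u,0)$ and $(0,u')$. Let $(\chi,\chi')$ lie in the corresponding piece. All but finitely many $\chi_1\in\chi+\Q_\ell u$ satisfy $c(\chi_1,\chi')=c(\chi,\chi')$, and also $m_\rho(\chi_1)\le m_\rho(\chi)$ for each constituent $\rho$ of $\bH(\chi')$. So every term of the sum defining $c$ is unchanged, and the common constituents persist. The same argument applies to $u'$.
\end{proof}

Let $\gamma_j$ be any characters of $\cW$ trivial on $P$. For $z\in\Z_\ell$, put
\[ \theta_j(z)=\gamma_j\cdot\kappa_j(\exp\ell z). \]
Define a signed measure $\nu_j$ on $\Z_\ell^k\times\Z_\ell$ as follows. It is uniform on each class modulo $\ell^j$, and the class of $(v,z)$ has mass $\ell^{-jk}$ times the multiplicity of $\theta_j(z)$ in $\WD V(v/\ell^j)$. The projection of $|\nu_j|$ to $\Z_\ell^k$ is at most $B$ times Haar measure, and the same holds for any weak limit.

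\begin{proposition}\label{measure}
There are a subsequential weak limit $\nu$ of the $\nu_j$ and a countable group $\Gamma$ with $\GL_k(\Q)\subset\Gamma\subset\GL_k(\Q_\ell)$ having the following property. Let $\Phi_s$ be finitely many $\Z_\ell$-valued convergent power series on balls in $\Q_\ell^k$, none with an identically zero directional derivative. Then $\nu(\cS)=0$, where
\[ \cS=\{(Mv,\Phi_s(v)):M\in\Gamma,\ \text{all $s$ and $v$}\}. \]
\end{proposition}

\begin{proof}
Let $\rho$ be an irreducible $G_j$-constituent of some $\bH(\chi)$. We first show that $\rho|_{G_\infty}$ is irreducible and determines $\WD(\rho)|_P$. The group $G_j/G_\infty\cong\Z_\ell$ permutes the fewer than $\ell$ isotypic components transitively, so there is only one. A lift of a topological generator has an eigenvector in the multiplicity space, so that space is a line. Two such $\rho$ with the same restriction thus differ by a character of $G_j/G_\infty=\Gal(\Q_\ell(\mu_{\ell^\infty})/\Q_\ell(\mu_{\ell^j}))$. This character is Hodge--Tate, so it is an integral power of the cyclotomic character times a character of finite order. Its $\WD$ is trivial on $P$.

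By \eqref{hyp}, we can match the $G_j$-constituents of $\bigoplus_v\bH^+(v/\ell^j)$ with isomorphic constituents of $\bigoplus_{v'}\bH^-(v'/\ell^j)$. For each matched pair, with representation $\rho$ and indices $v,v'$, and each $z$ modulo $\ell^j$, place on the class of $(v,v',z)$ a uniform mass equal to $\ell^{-jk}$ times the multiplicity of $\theta_j(z)$ in $\WD(\rho)$. The result is a positive measure of mass at most $B$. The difference of its projections to $(v,z)$ and $(v',z)$ is $\nu_j$.

Split this measure into three parts according to Lemma \ref{linear}, and pass to a subsequence along which all the measures below converge. The part with $v/\ell^j$ or $v'/\ell^j$ in $X_0$ has mass $O(\ell^{-j})$, and disappears.

The part of type (1) has a limit supported on finitely many sets $v'=Mv$. Let $\Gamma$ be generated by these $M$ and $\GL_k(\Q)$. As $\cS$ is $\Gamma$-invariant, the two projections of this limit give it the same mass.

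Consider the part of type (2). The representations that persist along a given line have total dimension at most $B$. By the first paragraph and \eqref{kummer}, they account for at most $B$ values of $z$ modulo $\ell^j$. For each $u$ in Lemma \ref{linear}, let $\tau_{j,u}$ give uniform mass $B\ell^{-jk}$ to the class of $(v,z)$ whenever $z$ is one of these values for the line $v/\ell^j+\Q_\ell u$. Both projections of the part of type (2) are at most $\sum_u\tau_{j,u}$.

The limit $\tau_u$ is invariant under translation by $\Z_\ell u$, and its projection to $\Z_\ell^k$ is at most $B^2$ times Haar measure. Let $\Phi=\Phi_s\circ M^{-1}$. The zeros of $\partial_u\Phi$ have Haar measure zero. Away from them, the graph of $\Phi$ meets every orbit $(v+\Z_\ell u,z)$ in a countable set. By Fubini's theorem the graph is $\tau_u$-null. Hence $\tau_u(\cS)=0$, which completes the proof.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

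The three theorems rest on the following statement.

\begin{proposition}\label{key}
Let $F$ be null with no rank one factor, and suppose that the support $D$ of its divisor has a component $Z_1$ of rank $k\ge2$. Let $Z_0$, $\Delta$ and $\cA$ be as in Lemma \ref{model}, and let $e_\phi$ be the order of $F$ along $\phi(Z_0)$. Then $\sum_{\phi\in\cA}e_\phi\phi$ is balanced.
\end{proposition}

\begin{proof}
Write $\phi(x)=\eta_\phi x^{A_\phi}$. If the assertion fails, there are $m_0\ge1$ and a torsion point $\xi$ with
\begin{equation}\label{witness}
\sum_\phi e_\phi\one[\eta_\phi^{m_0}\xi^{A_\phi}=1]\ne0.
\end{equation}
We will contradict Proposition \ref{measure} for a large prime $\ell$.

\emph{Step 1: the primes.} Choose $R$ as in Corollary \ref{motivic}, large enough that $\xi$, $Z_0$, $\cA$, $\Delta$ and the components of $D$ are defined over it. From now on $R$ is only localized, and this is done independently of $\ell$.

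Let $K_1$ be the normal closure of $K\cap\Qb$. Choose an even $N$ with $K_1\cap\Q^{\rm ab}\subset\Q(\mu_N)$, so that $\xi$ and the $\eta_\phi$ lie in $T[N]$. Infinitely many primes
\[ \ell\equiv1+m_0N\pmod{N^2} \]
split completely in $K_1$. For all large such $\ell$, the Lang--Weil estimate gives a homomorphism $R\to\F_\ell$, and hence an embedding $R\to\Z_\ell$. Put $m=(\ell-1)/N$, so that $m\equiv m_0\pmod N$.

Regard $Y_\iota(N)$ as a scheme over $D$ through $Y_\iota$. For $x\in D(\F_\ell)$ and $\zeta\in\mu_N$, let $n_\zeta(x)$ be the multiplicity of $\ell^d\zeta$ as an eigenvalue of geometric Frobenius on $\sum\epsilon_\iota[H_c^*(Y_\iota(N)_x,\Qb_2)]$. Suppose that $x$ is a smooth point of $D$ lying on $Z$. By Corollary \ref{motivic}(2) and Deligne's bound on weights, only $H_c^{2d}$ contributes. Its class is $e_Z$ times a Tate twist of the permutation representation on the $N$-th roots of $x$. Therefore
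\begin{equation}\label{trace}
\sum_\zeta\zeta\,n_\zeta(x)=N^ke_Z\one[x^m=1].
\end{equation}

\emph{Step 2: good models.} In the Grothendieck group of varieties over $D$, we rewrite $\sum\epsilon_\iota[Y_\iota(N)]$ as a signed sum of proper maps $\pi:Y\to D$ of the following kind. The variety $Y$ is the complement of a simple normal crossings divisor in a smooth projective variety, and along each boundary component the vector of orders of $x_1,\dots,x_k$ is nonzero. To do this for an irreducible affine variety, compactify it over $(\mathbb P^1)^k$, resolve singularities, take the preimage of $T$, and use induction on dimension.

Spread these varieties out over $R$, and rename them $\pi_\iota:Y_\iota\to D$, with signs $\epsilon_\iota$. Their fibers give the same numbers $n_\zeta$. Triangulations of the $Y_\iota(\C)$ give a bound $B$ on $\dim\bH(\chi)$ that is independent of $\ell$. By Corollary \ref{motivic}(1) with $n=N\ell^j$, condition \eqref{hyp} holds for large $\ell$.

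By generic smoothness, $Y_\iota$ has a stratification whose strata map smoothly onto smooth locally closed subvarieties of $D$. Let $\cC$ be the union of the conormal varieties of these subvarieties and of the components of $D$. If $\pi_\iota^*\omega_v$ vanishes at $y$, then $(\pi_\iota(y),v)\in\cC$, and after localization this holds over $R$. Since $\dim\cC=k$, there is a dense open $U\subset\A^k$ over which the following hold.
\begin{itemize}
\item[(a)] The product of $v$ with each boundary vector of orders is invertible.
\item[(b)] $\cC$ is finite \'etale, say of degree $\delta$.
\item[(c)] If $(x,v)\in\cC_Z$ for a component $Z$ of $D$, then near $x$ the scheme $D$ is smooth and all $R^n\pi_{\iota*}\Qb_2$ are lisse.
\item[(d)] For $1\leq i\le\delta^2$, the locus $(x/x')^i=1$ is open and closed in $\cC\times_U\cC$.
\end{itemize}
After localization, the complement of $U(\Z_\ell)$ in $\Z_\ell^k$ has measure $O(1/\ell)$.

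Invert the $\det A_\phi$, and let coverings act on $T\times\A^k$ by $(x,v)\mapsto(\phi(x),A_\phi^{-t}v)$, where $A^{-t}$ is the inverse transpose. By Lemma \ref{gauss}, there is a $\Delta$-stable dense open $\cC_0\subset\cC_{Z_0}$ that is \'etale over $\A^k$ and lies over the smooth locus of $Z_0$. Shrink it so that each $\phi(\cC_0)$ lies over $U$ and over the open set of Lemma \ref{model}(2), spread out over $R$.

At a point $(x,v)$ of $\cC_0(\F_\ell)$, \'etaleness says that $\omega_v|_{Z_0}$ has a nondegenerate zero. Its Hessian belongs to one of the two classes of nondegenerate quadratic forms over $\F_\ell$, and coverings preserve this class.

\emph{Step 3: marked points.} By Lemma \ref{model}(1) and Lang--Weil, applied to translates of $[N]^{-1}Z_0$, there are $(N^{-k}+o(1))\ell^k$ points $(x,v)\in\cC_0(\F_\ell)$ with $x^m=\xi$. For each of them, \eqref{witness} and \eqref{trace} give a $\zeta$ with $\sum_\phi n_\zeta(\phi(x))\ne0$.

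By the pigeonhole principle, we can fix $\zeta$, a sign, and a Hessian class so that the following holds. Let $\cB$ be the set of all $(x,v)\in\cC_0(\F_\ell)$ with that Hessian class for which $\sum_\phi n_\zeta(\phi(x))$ is nonzero and has that sign. Then
\[ |\cB|\ge\frac{\ell^k}{5N^{k+1}}. \]
The set $\cB$ is $\Delta$-stable. Call the points $\phi(s)\in\cC(\F_\ell)$, for $s\in\cB$ and $\phi\in\cA$, \emph{marked}. Each arises from exactly $|\Delta|$ pairs $(s,\phi)$, so
\begin{equation}\label{lower}
\Big|\ell^{-k}\sum_{(x,v)\text{ marked}}n_\zeta(x)\Big|\ge\frac1{5N^{k+1}|\Delta|}.
\end{equation}

Let $s$ be a point of $\cC(\overline\F_\ell)$ above $U(\F_\ell)$, or a point of $\cC_0(\F_\ell)$. By Hensel's lemma, it lifts to a section $v\mapsto x_s(v)\in T(O)$, given by convergent power series on a residue class in $\Z_\ell^k$. Define the Legendre transform
\[ \Phi_s(v)=\ell^{-1}\,v\cdot\log x_s(v). \]
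Since $\sum v_i\,dx_i/x_i$ vanishes on conormal varieties,
\begin{equation}\label{gradient}
\nabla\Phi_s=\ell^{-1}\log x_s.
\end{equation}
For $s\in\cB$, we also have $\Phi_{\phi(s)}(A_\phi^{-t}v)=\Phi_s(v)$, and the Jacobian of $x_s$ has rank $k-1$.

\emph{Step 4: the measure.} Fix $v\in U(\Z_\ell)$ and $j$, and let $s$ run over the $\delta$ points above $\bar v$. Choose $v^*\in\Z^k$ so close to $v$ that $v^*\equiv v$ and $\Phi_s(v^*)\equiv\Phi_s(v)$ modulo $\ell^j$.

We can arrange that any two of the values $c_s=x_s(v^*)^{v^*}$ are equal or have distinct reductions. If $\bar x_s/\bar x_{s'}$ has order at most $\delta^2$, this is automatic: by (d), $c_s/c_{s'}$ is a root of unity of order less than $\ell$. For any other pair, $\bar c_s=\bar c_{s'}$ holds for a proportion less than $\delta^{-2}$ of the residues of $v^*$ modulo an integer prime to $\ell$. So the Chinese remainder theorem supplies $v^*$.

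Apply Lemmas \ref{transfer} and \ref{phase} with $g=x^{v^*}\circ\pi_\iota$. By proper base change, $\WD V(v/\ell^j)=\sum_s\Psi_s$, where
\[ \Psi_s=\sum_\iota\epsilon_\iota\big[R\Psi\big(R\pi_{\iota*}\Qb_2\otimes(x^{v^*})^*\cL_j\big)_{\bar x_s}\big]. \]
The group $\cW$ permutes the summands as it permutes the $s$. The group $P$ acts on every constituent of $\Psi_s$ by $\kappa_j(\exp\ell\Phi_s(v))$.

Suppose that $s$ is marked. By the Morse lemma, \'etale locally on $D$ over $\Z_\ell$ we have $x^{v^*}=c_s(1+q)$, where the form $q$ depends only on the chosen Hessian class. By (c) and Corollary \ref{morse},
\[ \Psi_s=(-1)^{k-1}\kappa_j(\exp\ell\Phi_s(v))\,\gamma_{q,j}\otimes\sum_\iota\epsilon_\iota[H_c^*(Y_{\iota,\bar x_s},\Qb_2)]. \]
Let $\gamma_j$ be $\gamma_{q,j}$ times the unramified character taking geometric Frobenius to $\ell^d\zeta$. The multiplicity of $\theta_j(z)$ in this $\Psi_s$ is $(-1)^{k-1}n_\zeta(\bar x_s)$ if $z\equiv\Phi_s(v)\pmod{\ell^j}$, and is zero otherwise. By \eqref{kummer}, the unmarked summands contribute only when $z\equiv\Phi_{s'}(v)\pmod{\ell^j}$ for some unmarked $s'$.

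Let $\nu$ and $\Gamma$ be given by Proposition \ref{measure} for these $\gamma_j$. We conclude that $\nu=\nu'+\nu''$ over $U(\Z_\ell)$. Here $\nu'$ is the sum, over marked $s$, of $(-1)^{k-1}n_\zeta(\bar x_s)$ times Haar measure lifted to the graph of $\Phi_s$. The measure $\nu''$ is supported on the graphs of the unmarked $\Phi_{s'}$, and the projection of $|\nu''|$ is absolutely continuous.

\emph{Step 5: the contradiction.} Form $\cS$ from the functions $\Phi_s$ with $s\in\cB$. By \eqref{gradient} and Lemma \ref{axlemma}, none of their directional derivatives vanishes identically. Hence $\nu(\cS)=0$.

We claim that $\nu''(\cS)=0$. Otherwise there are an unmarked $s'$, a point $s\in\cB$, and $M\in\Gamma$ such that $\Phi_{s'}(Mv)=\Phi_s(v)$ on a set of positive measure, and therefore on a ball. Differentiating gives
\[ \log x_{s'}(Mv)=M^{-t}\log x_s(v). \]
By Lemma \ref{axlemma}, $x_{s'}(Mv)=\phi(x_s(v))$ for some $\phi\in\cA$ with $A_\phi^{-t}=M$. Reducing modulo $\ell$ shows that $s'=\phi(s)$ is marked. This proves the claim.

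On the other hand, $\cS$ contains every marked graph, so $|\nu'(\cS)|$ is the left side of \eqref{lower}. Outside $U(\Z_\ell)$, the measure $|\nu|$ has mass $O(B/\ell)$. Therefore
\[ \frac1{5N^{k+1}|\Delta|}\le|\nu'(\cS)|=O(B/\ell), \]
with all constants independent of $\ell$. This is false for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We prove the conclusion for every null $F$, by induction on $k$. Monomial factors may be ignored, since $x^{2a}=x^a/x^{-a}$ is an elementary quotient. By Lemma \ref{binomial}, we may remove the factors of rank one. This settles $k=1$.

Suppose that $F$ has a factor of rank $k\ge2$, and let $h$ be an equation of $Z_0$. By Proposition \ref{key}, $F_1=\prod_\phi(\Nm_\phi h)^{e_\phi}$ is an elementary quotient. Its divisor is $\sum e_\phi\phi_*Z_0$. By Lemma \ref{model}(2), this is $|\Delta|$ times the part of the divisor of $F$ supported on $D_1$. So $F^{|\Delta|}/F_1$ is null and has fewer irreducible factors. The polynomial $h$ is admissible, and it has no torsion zero if $D$ has no torsion point.

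Repeating this, we reach the case in which every factor has rank less than $k$. After multiplying by quotients $h(x^M)/h(x)$ and a monomial, $F$ does not involve $x_k$. The numbers $r_n^*$ in $k$ variables are then the $n$-th powers of those in $k-1$ variables, so $F$ is null in $k-1$ variables. An elementary quotient in $k-1$ variables remains one in $k$ variables, and induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was explained in the introduction. For necessity, the ratios $r_m(f)/r_m(g)$ are roots of unity in a finitely generated field, so they lie in a finite group. Theorem \ref{strong} writes a power of $f/g$ as a constant $c$ times a product of the required kind. Comparing $r_1$ shows that $c$ is a root of unity, and a further power removes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The quotient $F=g/f$ is null. If $f$ divides $g$, we are done by Corollary \ref{effective}. Otherwise let $Z_1$ be the zero set of $f$. By Lemma \ref{binomial}, $g$ has no rank one factor, so Proposition \ref{key} applies.

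We use the notation of the proof of Lemma \ref{model}, with $a_{Z_1}$ the identity. No nontrivial translation preserves $Z_1$, so $L\subset\Z^k$. When $n\Z^k\subset L$, the index of $L$ is the number of components of $[n]^{-1}Z_1$. Hence $L=\Z^k$ and $Z_0=[n_0]^{-1}Z_1$.

Take $y=1$ and a sufficiently divisible $m$ in \eqref{balanced}. This gives $\sum e_\phi=0$, which by \eqref{number} reads
\[ \sum_{Z\subset D_1}\ord_Z(g)\,[L:L\cap L_Z]=1. \]
So $g$ has exactly one factor $g_1$ commensurable with $f$, this factor is simple, and its zero set $Z$ satisfies $L\subset L_Z$. Summing \eqref{balanced} over $y$ gives $\sum e_\phi\deg\phi=0$, and so $L_Z=L$. Thus every $\phi\in\cA$ is $[n_0]$ followed by a bijective covering.

Now take $y=1$ and $m=1$. The covering $[n_0]$ contributes $-1$, so some $\phi$ with $\phi(Z_0)=Z$ fixes $1$. Therefore a group automorphism of $T$ takes $Z_1$ to $Z$, and $g_1$ is a unit times $f(x^M)$ with $M\in\GL_k(\Z)$. Finally, $g/g_1$ is a null polynomial, so it is a unit by Corollary \ref{effective}.
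\end{proof}

\end{document}
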